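# Exact Clustering Threshold for Dipoles on a Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when tilted dipoles on a quasi-one-dimensional ring gather on one side, for the full many-body ground state in the thermodynamic limit. Bosons do so precisely beyond a tilt that exceeds the onset of attraction by $1.128\,\gamma^{-2/3}N^{-4/3}$, where $\gamma$ is the Lieb-Liniger parameter. The prefactor is obtained in closed form and holds at any coupling. Just below the threshold there are two clusters of unequal size, and the smaller one empties continuously. Fermions do not gather on one side at any fixed nonzero tilt.

---

On a ring, the interaction of two tilted dipoles depends on where the pair is. Zöllner, Bruun, Pethick, and Reimann [1] computed the resulting ground states for three and four particles. Beyond the tilt $\alpha_c=\arcsin(1/\sqrt3)$, at which attraction first appears, they found clustering for both statistics. Four bosons switched abruptly from an evenly shared state to a "cat", a superposition of states with all particles on one side. The phase diagram drawn from these data was schematic.

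Later work on this model used local-density approximations and analytic cluster models [2], and few dipolar bosons on a ring were revisited recently [3]. Related symmetry breaking has been found in Gross-Pitaevskii calculations for dipolar tori [4] and nonlinear double wells [5], and for rings with a modulated scattering length [6]. It is also known that a repulsion growing with distance can trap a mean-field soliton [7]. To our knowledge, the many-body clustering boundary has not been determined for large particle numbers.

Here we find this boundary exactly and prove it from the $N$-particle Hamiltonian. The large system differs from the few-body one in two respects: unequal clusters intervene before the cat forms, and fermions form no cat.

***Hamiltonian —*** We use the model of Ref. [1], with ring radius $R$, transverse width $a_\perp$, dipolar length $r_d$, and tilt $\alpha$. In units of $\hbar^2/2mR^2$,

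$$H=-\sum_i\partial_{\theta_i}^2+G\sum_{i<j}w(\theta_i,\theta_j)\,v(\theta_i-\theta_j),\qquad w=1-\beta\sin^2\frac{\theta_i+\theta_j}{2}. \tag{1}$$

Here $\beta=3\sin^2\alpha$, $G=r_dR/a_\perp^2$, and

$$v(\vartheta)=\frac{R}{2a_\perp}\int_0^\infty k^2e^{-k^2/2-ks}\,dk,\qquad s=\frac{2R}{a_\perp}\Big|\sin\frac\vartheta2\Big|,$$

which is an integral form of the error-function potential in [1].

We let $N\to\infty$ at fixed positive $n=N/2\pi R$, $a_\perp$, and $r_d$. Then $G=\gamma N/\pi$ with $\gamma=r_d/2na_\perp^2$. The symbols $c,C$ denote positive constants independent of $N$, and $\asymp$ denotes bounds in both directions. For $|\vartheta|\le\pi$,

$$v\asymp N(1+N|\vartheta|)^{-3},\qquad |\vartheta v'|\le Cv,\qquad \int v\to1. \tag{2}$$

The kernel $v$ is positive definite, because $e^{-k|\mathbf r|}$ is positive definite in the plane.

We call $\theta=\pm\pi/2$ the poles. If the midpoint of a pair is at distance $d$ from the nearer pole, then $w=1-\beta+\beta\sin^2d$.

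Let $E$ be the ground-state energy and $N_\pm$ the particle numbers on the half-rings $\pm\sin\theta>0$. The weight of the pair distribution on opposite halves is

$$\mathcal C_N=\langle N_+N_-\rangle/N^2 .$$

We speak of a *cat* if $\mathcal C_N\to0$, so that all but $o(N)$ particles are on one side with probability tending to one. The bosonic ground state is unique, so the two sides then have equal weight.

***Phase boundary —*** At $\alpha=\alpha_c$, a cloud of width $\ell$ around a pole has kinetic energy $\sim\ell^{-2}$ and interaction energy $\sim GN\ell$ per particle. This suggests the variables

$$\ell=(GN)^{-1/3}=\Big(\frac{\pi}{\gamma N^2}\Big)^{1/3},\qquad \tau_N=\frac{\beta-1}{\ell^2},$$

and the two-well problem

$$e(\tau)=\min\big\{\mathcal E_\tau[u_+]+\mathcal E_\tau[u_-]\big\},\qquad \mathcal E_\tau[u]=\int_{\mathbb R}\Big(|u'|^2+\frac{x^2-\tau}{2}|u|^4\Big)dx. \tag{3}$$

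The minimum is taken over $\int|u_+|^2=p$ and $\int|u_-|^2=1-p$, with $0\le p\le1$.

**Theorem 1 (bosons).** *Let the tilt depend on $N$ in any way. The ground state is a cat if and only if*

$$\liminf_{N\to\infty}\tau_N\ge\tau_*\equiv(\pi^2/3)^{1/3}\approx1.487 .$$

*If $\tau_N\to\tau\in\mathbb R$, then $\ell^2E/N\to e(\tau)$, and the distribution of $N_+/N$ concentrates on the values of $p$ that minimize (3). These values satisfy:*

*(a) $p=1/2$ for $\tau\le0$.*

*(b) $0<p<1$ for $\tau<\tau_*$, and $p\ne1/2$ for $1.4\le\tau<\tau_*$.*

*(c) $\min(p,1-p)=O\big((\tau_*-\tau)^{3/2}\big)$ as $\tau\uparrow\tau_*$.*

*(d) $p\in\{0,1\}$ for $\tau\ge\tau_*$. At $\tau_*$ the occupied orbital is proportional to $1/(x^2+3\tau_*)$, and $e(\tau_*)=1/(12\tau_*)$.*

Since $d\beta/d\alpha=2\sqrt2$ at $\alpha_c$, the boundary lies at

$$\alpha_*-\alpha_c\simeq\frac{1}{2\sqrt2}\Big(\frac{\pi^4}{3\gamma^2N^4}\Big)^{1/3}. \tag{4}$$

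Because $e(\tau_*)>0$, the cat forms while the total energy is still positive.

**Theorem 2 (fermions).** *For fixed $0<\alpha\le\pi/2$ and any choice of ground states, $\liminf\mathcal C_N>0$.*

We first solve (3). We then treat the Hamiltonian (1) for finite $\tau$, for $\tau_N\to-\infty$, and for $\tau_N\to+\infty$. Passing to subsequences, these three cases prove Theorem 1.

***Single cluster —*** Define

$$t=\int|u|^2,\qquad K=\int|u'|^2,\qquad P=\int x^2|u|^4,\qquad Q=\int|u|^4 .$$

We use Sz.-Nagy's inequality [8] and Carlson's inequality,

$$3Q^2\le Kt^3,\qquad t^4\le4\pi^2PQ. \tag{5}$$

The second follows by optimizing the Cauchy-Schwarz bound $t^2\le\pi(P+\lambda^2Q)/\lambda$ over $\lambda>0$.

The first inequality bounds $K$ and $P$ along minimizing sequences. Also $\int_{|x|>L}|u|^2\le(2P/L)^{1/2}$, so no norm escapes to infinity and minimizers exist. For $\tau\le0$ the functional is strictly convex in $|u|^2$, which proves (a).

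For $\tau>0$, the substitution $u(x)=\tau^{-1}\tilde u(x/\sqrt\tau)$ turns (3) into $\tau^{-5/2}$ times the problem with $\tau=1$ and total norm $S=\tau^{3/2}$. By symmetric rearrangement, a minimizer of $\mathcal E_1$ at fixed $t>0$ is, up to a phase, positive, even, and decreasing in $|x|$. It solves

$$u''=(x^2-1)u^3-\mu u. \tag{6}$$

For $\mu=0$ there is the elementary solution

$$\phi=\frac{\sqrt6}{x^2+3},\qquad t_0\equiv\int\phi^2=\frac\pi{\sqrt3}=\tau_*^{3/2},\qquad \int\phi'^2=\frac{t_0}6,\qquad \mathcal E_1[\phi]=\frac{t_0}{12}.$$

The key point is that $t_0$ separates positive from negative chemical potentials.

**Lemma.** *Let $u$ be such a minimizer. If $\mu=0$, then $u=\phi$. If $\mu<0$, then $t>t_0$. If $\mu>0$, then $t\le t_0(1-2\mu)$ and $\mu\le1/(4+\sqrt{15})<0.1271$.*

*Proof.* On $x\ge0$ set $y=1/u$, $z=y''$, and $\zeta=z+\mu y$. Equation (6) and its derivatives give

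$$yz=2y'^2+1-x^2+\mu y^2,\qquad yz'=3y'z-2x+2\mu yy', \tag{7}$$

$$(u^2z')'=u^3A,\qquad A=3z^2+2\mu(yz+y'^2)-2,$$

$$(u^2\zeta')'=u^3B,\qquad B=3z\zeta-2 .$$

The function $u'^2+\mu u^2-\frac12(x^2-1)u^4$ equals $\zeta u^3/2$. It is integrable and has derivative $-xu^4$, so it decreases to zero. Hence $\zeta>0$.

Put $y_0=y(0)$ and $\sigma=\mu y_0^2$. Then $y_0z(0)=1+\sigma$ and $y_0\zeta(0)=1+2\sigma>0$. Below we use that $y'''\ge cy^2$, with $y,y',y''>0$, forces blow-up at finite $x$.

*Step 1: $\zeta$ is nondecreasing for $\mu\ge0$ and nonincreasing for $\mu\le0$.*

Let $\mu\ge0$, and suppose $\zeta'<0$ on a maximal interval. Since $\zeta'$ vanishes at its left end, $B<0$ at points arbitrarily close to that end. Both $\zeta$ and $z$ decrease on the interval, so $B$ stays negative. Thus $u^2\zeta'$ decreases, the interval is unbounded, and eventually $\zeta'\le-cy^2$. This contradicts $\zeta>0$.

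Let $\mu\le0$, and suppose $\zeta'>0$ on a maximal interval. There $\zeta$ and $z$ are positive and increasing. The same reasoning gives $B>0$ and eventually $y'''\ge cy^2$, which is impossible.

For $\mu=0$, therefore, $z=\zeta$ is constant and $B=0$. This gives $u=\phi$.

*Step 2: $\mu A(0)\le0$.*

If $\mu>0$ and $A(0)>0$, then $A$ increases as long as $z'\ge0$. So $z'>0$ persists, eventually $z'\ge cy^2$, and $y$ blows up.

If $\mu<0$, then $z>|\mu|y$. In that case $A=z(3z-2|\mu|y)-2|\mu|y'^2-2$ decreases as long as $z'\le0$. Hence $A(0)<0$ would eventually give $z'\le-cy^2$, contradicting $z>0$.

Evaluating $A(0)$, we obtain

$$2y_0^2\ge(1+\sigma)(3+5\sigma)\quad\text{for }\mu>0, \tag{8}$$

and the reverse inequality for $\mu<0$.

*Step 3: the norm.* Let $\xi=y/y_0-1$. Integrating $(y'^2)'=2y'(\zeta-\mu y)$ and using Step 1 gives

$$y'^2\ge2(1+\sigma)\xi-\sigma\xi^2\quad\text{for }\mu>0, \tag{9}$$

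again reversed for $\mu<0$. Moreover,

$$t=\frac{\pi}{y_0}\int_0^\infty\frac{\sqrt\xi}{y'}\,d\omega,\qquad d\omega=\frac{2\,d\xi}{\pi\sqrt\xi\,(1+\xi)^2},$$

where $\omega$ is a probability measure of mean 1.

For $\mu<0$, Jensen's inequality gives $t\ge\pi/(y_0\sqrt{2+\sigma})$. Since $-\frac12<\sigma<0$ and $y_0^2<\frac32$, this exceeds $t_0$.

For $\mu>0$, we claim that $z>0$ wherever $y'<\mu^{-1/2}$. Indeed, if $z\le0$ and $y'<\mu^{-1/2}$ at some point, (7) gives $\mu y^2<x^2$ and then $z'<0$. Both conditions persist and $y'$ becomes negative, a contradiction.

Put $k=\sigma/(1+\sigma)$. At $\xi=1/k$, (9) gives $y'^2\ge(1+\sigma)/k$. This number is below $1/\mu$ by (8), so the claim extends the bound to all $\xi\ge1/k$. Combining it with (9) for $\xi\le1/k$, we have for all $\xi$

$$\frac{\sqrt\xi}{y'}\le\frac{1+k\xi/2}{\sqrt{2(1+\sigma)}} .$$

With (8) it follows that

$$\frac t{t_0}\le\frac{1+3\sigma/2}{(1+\sigma)^2\sqrt{1+5\sigma/3}}\le\frac{1}{1+4\sigma/3}.$$

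The last step is checked by cross-multiplying, squaring, and comparing coefficients. Finally, (8) gives $\mu\le2\sigma/[(1+\sigma)(3+5\sigma)]$. This is at most $2\sigma/(3+4\sigma)$ and at most $1/(4+\sqrt{15})$, which proves both remaining bounds. ∎

***Two clusters —*** Let $S<t_0$, and suppose one well of a minimizer were empty. The other has $\mu>0$ by the Lemma, so removing a small norm $\varepsilon$ from it gains $\mu\varepsilon+O(\varepsilon^2)$. Placing this norm in the empty well, with width $\varepsilon^{-1/3}$, costs only $O(\varepsilon^{5/3})$. Hence both wells are occupied.

Now consider, for any $S$, a minimizer with both wells occupied. The wells share the same $\mu$. Replacing $u$ by $\sqrt{s/\lambda}\,u(x/\lambda)$ in one well gives it the energy

$$\frac{sK}{\lambda^2}+\frac{s^2}2\Big(\lambda P-\frac Q\lambda\Big).$$

At $s=\lambda=1$, the $\lambda$ derivative vanishes and the $s$ derivative equals $\mu t$. With $\nu=\mu t/K$, this yields

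$$2P=(3+\nu)K,\qquad 2Q=(5-\nu)K,\qquad 2\mathcal E_1=K+\mu t, \tag{10}$$

so $-3<\nu<5$.

The Hessian in $(s,\lambda)$ has a positive $\lambda\lambda$ entry and determinant $K^2(\nu^2+6\nu-15)/2$. If both wells had $\nu<\nu_0\equiv\sqrt{24}-3$, each would have a negative direction that changes its norm. Combining the two at fixed $S$ would lower the energy. So one well, labeled 1, has $\nu_1\ge\nu_0$, and in particular $\mu>0$.

Inserting (10) into (5) gives, for each well,

$$K\ge\frac{t^2}{4\pi},\qquad t\le r(\nu)\mu,\qquad \mu\ge q(\nu), \tag{11}$$

where

$$r(\nu)=\frac{\pi\sqrt{(3+\nu)(5-\nu)}}{\nu},\qquad q(\nu)=\frac3{4\pi^2}\,\frac{\nu(5-\nu)}{3+\nu}.$$

Both functions decrease on $[\nu_0,5)$, and $r(\nu_0)<6.5$. Thus $t_1<6.5\times0.1271<0.827$. This is less than $S/2$ when $\tau\ge1.4$, which completes (b).

Suppose next that $S\ge t_0$ and both wells are occupied. The Lemma gives $t_1\ge t_0-t_2\ge2t_0\mu=r(3)\mu$. Therefore $\nu_1\le3$, and

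$$\mu\ge q(3)>0.0759. \tag{12}$$

On the other hand, putting a multiple of $\phi$ in one well gives energy at most $t_0/12$, since $\mathcal E_1[\sqrt s\,\phi]=(2s-s^2)t_0/12$. By (10) and (11), this requires

$$\mu\le\frac16-\frac{t_1^2+(t_0-t_1)^2}{4\pi t_0}. \tag{13}$$

The right side increases up to $t_1=t_0/2$, where it is largest. We apply (13) three times:

1. It gives $\mu<0.0945$. Hence $t_1<6.5\mu<0.62$.
2. It then gives $\mu<0.0873<q(2.4)$. Hence $\nu_1>2.4$ and $t_1<r(2.4)\mu<0.43$.
3. It then gives $\mu<0.0746$, contradicting (12).

So only one well is occupied for $S\ge t_0$. At $S=t_0$ the Lemma identifies its orbital as $\phi$, which proves (d).

Finally, let $S\uparrow t_0$. Limits of minimizers are minimizers, so $t_1\to0$. Equation (11) gives $5-\nu_1\le C\mu$ and then $t_1\le C\mu^{3/2}$. The Lemma gives $2t_0\mu\le t_0-S+t_1$. Together these prove (c).

***Critical window —*** There is no trap to hold the particles near the poles, so we must show that the repulsion does this. Fix $M$ and divide the ring into $\lfloor N/M\rfloor$ equal boxes, with occupations $n_b$. Let $w_b$ be the minimum of $w$ over pairs in box $b$.

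Within a box, $Gv\ge c_MN^2$ by (2). Let $\mathcal B$ be a set of boxes with $w_b>0$, containing $N_{\mathcal B}$ particles. By Cauchy-Schwarz, the repulsive part $W_+$ of the interaction obeys

$$W_+\ge c_MN^2\sum_{b\in\mathcal B}w_bn_b(n_b-1)\ge\frac{c_MN^2\,(N_{\mathcal B}-N/M)_+^2}{\sum_{b\in\mathcal B}w_b^{-1}}. \tag{14}$$

Now take bosons with $\tau_N\to\tau\in\mathbb R$, and write $\theta=\pm\pi/2+\ell x$ on the two half-rings. Then

$$\frac{\ell^2H}{N}=-\frac1N\sum_i\partial_{x_i}^2+\frac1{N^2}\sum_{i<j}U_{ij},\qquad U=\frac{w}{\ell^2}\,\ell v .$$

Near one pole, $w/\ell^2\to(x+x')^2/4-\tau$ locally uniformly and $\ell v\to\delta(x-x')$. Between the two poles, $U\to0$. Product states with smooth, compactly supported $u_\pm$ therefore give $\limsup\ell^2E/N\le e(\tau)$.

For the lower bound, note that $U\ge-C\ell v$. By the one-dimensional Sobolev inequality, the attraction is at most half the kinetic energy plus a constant. Hence the scaled kinetic energy per particle is bounded, and $\langle W_+\rangle\le CN\ell^{-2}$.

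Let $\mathcal B$ consist of the boxes farther than $L\ell$ from both poles. For large $L$, $\sum_{\mathcal B}w_b^{-1}\le CN/(L\ell)$. Since $\ell^{-3}\asymp N^2$, (14) gives

$$\langle N_{\mathcal B}\rangle/N\le M^{-1}+C_ML^{-1/2}.$$

Choosing first $M$ and then $L$ large shows that no finite fraction of the particles escapes to $|x|=\infty$.

The rest follows the de Finetti method of Ref. [9]. The last estimate and the kinetic bound make the normalized $k$-body density matrices, over $L^2(\mathbb R)\oplus L^2(\mathbb R)$, precompact in trace norm. Along a subsequence they converge to a consistent bosonic hierarchy of unit trace. By the quantum de Finetti theorem [9,10], any such hierarchy has the form

$$\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\Pi(u),$$

with $\Pi$ a probability measure on normalized vectors $u=(u_+,u_-)$.

The kinetic energy is lower semicontinuous. For the interaction, $U<0$ requires the midpoint of the pair to be within $C\ell$ of a pole. So for large $L$, (2) gives $U\ge-o(1)$ unless both particles lie in $|x|\le L$ at the same pole. We may therefore insert a continuous cutoff equal to one on this region and discard the remainder.

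Inside the cutoff, the kinetic bound and Cauchy-Schwarz give, for the normalized pair density,

$$\int|\rho_2(x+a,x)-\rho_2(x+a',x)|\,dx\le C|a-a'|^{1/2},$$

uniformly in $N$. With the $L^1$ convergence of $\rho_2$, this justifies the limit $\ell v\to\delta$. Removing the cutoff by monotone convergence yields

$$\liminf\frac{\ell^2E}N\ge\int\big(\mathcal E_\tau[u_+]+\mathcal E_\tau[u_-]\big)\,d\Pi\ge e(\tau).$$

Thus the energy converges and $\Pi$ is supported on minimizers. Also $\langle(N_+/N)^k\rangle\to\int p^k\,d\Pi$ for every $k$, so $\mathcal C_N\to\int p(1-p)\,d\Pi$. By (b) and (d), this limit vanishes exactly when $\tau\ge\tau_*$.

***Repulsive interactions —*** We begin with a construction valid for both statistics. Suppose $\mathcal C_N\to0$. After a reflection if necessary, $N_-\le\delta_NN$ with probability at least $1/3$, for some $\delta_N\to0$ with $\delta_N\ge N^{-1/4}$.

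Let $\mathcal A$ be the arc within distance $1/2$ of the lower pole. Take a smooth $f$ with $0\le f\le1$, equal to one on $\mathcal A$ and zero on the upper half-ring. Multiply the ground state by

$$\chi\Big(\sum_if(\theta_i)/\delta_NN\Big),$$

where $\chi$ is smooth, equals one on $[0,1]$, and vanishes beyond 2. The localization error is $O(1/\delta_N^2N)$. After normalizing, we obtain a state $\Phi$ with

$$\langle H\rangle_\Phi\le E+o(1),\qquad\text{and at most }2\delta_NN\text{ particles in }\mathcal A. \tag{15}$$

Now take bosons with $\tau_N\to-\infty$, so that $\epsilon\equiv1-\beta\gg N^{-4/3}$. Here $w\ge c(\epsilon+d^2)$. Applying (14) to all boxes with $M=2$ gives

$$E/N\ge cN^2\sqrt\epsilon. \tag{16}$$

If there were a cat, we could trace one particle out of $\Phi$ and reinsert it in a smooth bump of half-width $\sqrt\epsilon/4$ at the lower pole. This trial state is admissible because the bosonic ground-state energy equals the unrestricted one [11].

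All interactions are repulsive, so the remaining particles have energy at most $(1-1/N)\langle H\rangle_\Phi$. The new particle has kinetic energy at most $C/\epsilon$, and its interaction with the particles outside $\mathcal A$ is $O(1)$.

For its interaction with those inside $\mathcal A$, we use $w\le2\epsilon+\vartheta^2$ and $\int\vartheta^2v=O(N^{-2}\ln N)\ll\epsilon$. Each of them contributes at most $CG\sqrt\epsilon$. The variational principle thus gives

$$E/N\le C\big(\epsilon^{-1}+\delta_NN^2\sqrt\epsilon\big)=o(N^2\sqrt\epsilon),$$

contradicting (16). There is no cat in this regime.

***Attractive interactions —*** For bosons with $\tau_N\to+\infty$, set $g=GN(\beta-1)\gg N^{2/3}$. Write $(\varrho,\varrho')=\iint v(\theta-\theta')\,d\varrho\,d\varrho'$, and define the translation-invariant Hartree energy

$$e_H(g)=\min_{\|\varphi\|=1}\Big[\|\varphi'\|^2-\frac g2(|\varphi|^2,|\varphi|^2)\Big].$$

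It is concave in $g$, with $e_H(0)=0$. Moreover,

$$-e_H(g)\asymp\Lambda\equiv\min(g^2,gN).$$

One direction follows from $(|\varphi|^2,|\varphi|^2)\le C\min(N,1+\|\varphi'\|)$. The other follows from a trial bump of width $C\Lambda^{-1/2}$. Note that $g\ll\Lambda$ and $\Lambda(\beta-1)\to\infty$.

Since $v$ is positive definite, any measure $\varrho$ satisfies

$$-g(|\varphi|^2,\varrho)+\frac g2(\varrho,\varrho)\ge-\frac g2(|\varphi|^2,|\varphi|^2), \tag{17}$$

with equality for $\varrho=|\varphi|^2$.

*Upper bound.* Choose $L$ with $\Lambda^{-1}\ll L^2\ll\beta-1$, and let $\varrho$ be the density of a Hartree minimizer. Localize this minimizer, in the potential $-g\,v*\varrho$, with a sliding window of length $L$. By (17), one of the localized orbitals has Hartree energy at most $e_H(g)+C/L^2$. Comparison with $e_H(2g)$ shows that its interaction energy is $O(\Lambda)$.

Center this orbital on a pole. On its support $w=-(\beta-1)(1-o(1))$, so the product state gives

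$$E\le Ne_H(g)+o(N\Lambda). \tag{18}$$

*Lower bound.* We use the argument of Lévy-Leblond [12] for a group of $k\ge2$ bosons with pair potential $-gv/N$. Let $\varrho$ be the empirical measure of particles $2,\dots,k$, and put $g_k=g(k-1)/N$. By symmetry, the energy per particle is at least

$$\Big\langle-\partial_1^2-g_k(v*\varrho)(\theta_1)+\frac{g_k}2(\varrho,\varrho)\Big\rangle-\frac{g\,v(0)}{2N}.$$

By (17) and concavity, this is at least $(k/N)e_H(g)-Cg$. The same bound is trivial for $k=1$.

Choose a smooth partition $\chi_+^2+\chi_-^2=1$. Let $\chi_\pm^2\ge\frac12$ on the corresponding half-ring, and let the two functions overlap only within $0.1$ of $\theta=0,\pi$. Localizing every particle costs $O(N)$ and splits the particles into groups of random sizes $k$ and $N-k$.

Within a group, $w\ge1-\beta$. Two particles from different groups repel if they are closer than $0.1$, and otherwise interact with strength $O(1/N)$. Hence

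$$E\ge Ne_H(g)\Big[1-\frac{2\langle k(N-k)\rangle}{N^2}\Big]-o(N\Lambda).$$

Comparison with (18) gives $\langle k(N-k)\rangle=o(N^2)$. Since

$$\langle k(N-k)\rangle=\sum_{i\ne j}\langle\chi_+^2(\theta_i)\chi_-^2(\theta_j)\rangle\ge\tfrac14\langle N_+N_-\rangle,$$

the ground state is a cat. This completes the proof of Theorem 1. ∎

***Fermions —*** The exclusion principle spreads fermions over a finite part of the ring. If one pole were empty, energy could be gained by moving some of them there.

To prove this, use $N$ boxes. Filling the Neumann levels of each box, as in Ref. [13], gives

$$\Big\langle\sum_bn_b^3\Big\rangle\le C(N+T/N^2),$$

where $T$ is the kinetic energy. By (2), the pairs within any set of boxes have total absolute interaction at most $CN^2\sum n_b^2$, summed over that set. These bounds, with the free Fermi sea as a trial state, show that $E\le CN^3$. They also show that every state of energy at most $E+1$ has $T\le CN^3$.

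Hölder's inequality then gives the following for any state with $T\le CN^3$ and any arc of fixed length $\kappa$:

$$\text{mean particle number}\le C\kappa^{2/3}N,\qquad\text{mean absolute interaction}\le C\kappa^{1/3}N^3. \tag{19}$$

Suppose $\mathcal C_N\to0$ along a subsequence, and take $\Phi$ from (15). By (19), there is a fixed small $a$ such that on average at least $N/2$ particles are farther than $a$ from both poles. Along a further subsequence, some fixed arc $I$ in that region, of length at most $a$, holds $cN$ particles on average. The box argument of (14), with $w$ replaced by 1 and $M$ large, gives

$$G\Big\langle\sum_{i<j\text{ in }I}v_{ij}\Big\rangle\ge cN^3. \tag{20}$$

Let $I'\subset\mathcal A$ be the arc of the same length centered on the lower pole. We exchange the contents of $I$ and $I'$.

Their endpoints cut the ring into four arcs $I_j$. For small $\kappa$, choose a smooth partition $\sum_j\chi_j^2=1$ with $\chi_j$ supported in the $\kappa$-neighborhood of $I_j$. Let $F_j$ map this neighborhood affinely onto a target arc: $I$ and $I'$ are each other's targets, and the other two arcs are their own. The slopes are $1-O(\kappa)$. The map

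$$J\psi=\sum_j|F_j'|^{-1/2}\,(\chi_j\psi)\circ F_j^{-1}$$

is an isometry, because its terms have disjoint supports. So $J^{\otimes N}\Phi$ is a normalized fermionic state, with kinetic energy at most $(1+C\kappa)(T+CN/\kappa^2)$. Its position distribution is obtained by moving each particle independently by $F_j$ with probability $\chi_j^2$.

First consider pairs in the same arc, with both particles farther than $\kappa$ from its ends. By (2), their $v$ changes by a factor $1+O(\kappa)$. There are three cases:

- In the two arcs that stay in place, $w$ changes by $O(\kappa)$.
- In $I$, $w$ decreases by at least $\beta[\sin^2a-\sin^2(a/2)]>0$.
- In $I'$, the pairs contribute $o(N^3)$ before and after the exchange. This follows from (15) and $\sum n_b^2\le(\sum n_b\sum n_b^3)^{1/2}$.

In either state, every other pair is separated by at least $\kappa$ or lies within $3\kappa$ of an endpoint. The former contribute $O(N/\kappa^3)$ in total, and the latter $O(\kappa^{1/3}N^3)$ by (19).

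Using (20), the energy therefore changes by at most $[-c+C\kappa^{1/3}+o(1)]N^3$. For small $\kappa$ this puts it below $E$, a contradiction. Theorem 2 follows. ∎

Theorem 2 is compatible with the fermion clusters of Refs. [1,2], which arise when the coupling is increased at fixed small $N$.

We close with the scope of these results. For $\gamma=1$ and $N=100$, the leading-order formula (4) places the threshold about $2.4$ mrad above $\alpha_c$, though we have no finite-$N$ error bound. The theorems concern the one-dimensional Hamiltonian (1), which omits transverse excitations and short-range forces, and both can matter in a dense cluster. We have also not located the point in $0\le\tau\le1.4$ at which the two populations first become unequal.

In conclusion, the schematic clustering boundary for bosonic dipoles on a ring is replaced, at large $N$, by the exact condition $(3\sin^2\alpha-1)^3=\pi^4/(3\gamma^2N^4)$. On approaching it, the smaller of two unequal clusters empties continuously, leaving a single cluster with a Lorentzian orbital and zero scaled chemical potential. Fermions in the same limit keep a finite fraction of their pairs on opposite sides of the ring.

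---

[1] S. Zöllner, G. M. Bruun, C. J. Pethick, and S. M. Reimann, Phys. Rev. Lett. **107**, 035301 (2011); arXiv:1012.3431.

[2] S. Zöllner, *Ground states of dipolar gases in quasi-1D ring traps*, arXiv:1111.5977.

[3] J. Qin, *Few dipolar bosons in a ring trap: quantum states and transitions between them*, arXiv:2611.22562.

[4] M. Abad *et al.*, arXiv:1001.3594 and arXiv:1011.5177.

[5] T. Mayteevarunyoo, B. A. Malomed, and G. Dong, Phys. Rev. A **78**, 053601 (2008).

[6] L. C. Qian, M. L. Wall, S. Zhang, Z. Zhou, and H. Pu, Phys. Rev. A **77**, 013611 (2008); Z.-W. Zhou *et al.*, arXiv:1205.1094.

[7] O. V. Borovkova, Y. V. Kartashov, B. A. Malomed, and L. Torner, arXiv:1108.3673 and arXiv:1108.2405.

[8] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).

[9] M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. **254**, 570 (2014); Trans. Amer. Math. Soc. **368**, 6131 (2016).

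[10] R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Gebiete **33**, 343 (1976).

[11] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge University Press, 2010), Chap. 3.

[12] J.-M. Lévy-Leblond, J. Math. Phys. **10**, 806 (1969); see also M. Lewin, arXiv:1510.04407.

[13] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).
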